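# Nori's fundamental gerbe and the section conjecture for affine varieties in characteristic $p>0$

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove the section conjecture, formulated with Nori's fundamental gerbe, for affine varieties of arbitrary dimension over infinite finitely generated fields and over local fields of characteristic $p>0$. No hyperbolicity or non-isotriviality hypothesis is needed, and there are no cuspidal sections. We also prove the Hom-form: morphisms from a smooth variety to an affine variety are the same as morphisms between their fundamental gerbes. The main tools are torsors under Frobenius kernels and the $p$-torsion of the Brauer group.

## 0. Introduction

Let $X$ be a variety over a field $K$. The problem treated here is to recover the rational points of $X$, and more generally the morphisms to $X$, from the finite torsors above $X$. For $K$ finitely generated over $\mathbb Q$, Grothendieck predicted in [G] that this is possible for a class of "anabelian" varieties, up to contributions from the points at infinity. The class should contain the hyperbolic curves and, in every dimension, a basis of open subsets of each smooth variety.

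For curves, the statements on isomorphisms and dominant morphisms are theorems of Tamagawa and Mochizuki (cf. [T], [Mo], and [St] for characteristic $p$). Schmidt and Stix constructed anabelian neighbourhoods in characteristic $0$, as far as isomorphisms are concerned (cf. [Sc-St]). The statement on rational points is the section conjecture. Over $p$-adic fields, its birational form for curves was proved by Koenigsmann and refined by Pop (cf. [Ko], [P]), and a proof for proper curves is given in the recent preprint [O].

In characteristic $p$ the étale fundamental group cannot distinguish rational points from purely inseparable ones. Borne and Vistoli formulated the section conjecture in arbitrary characteristic by means of the fundamental gerbe $\Pi_{X/K}$, which takes all finite group schemes into account (cf. [B-V], [N]). Achinger showed that connected affine schemes of characteristic $p$ are étale $K(\pi,1)$ spaces (cf. [A]). Affine varieties are therefore natural candidates for Grothendieck's anabelian neighbourhoods. We prove that, for the fundamental gerbe, all of them are anabelian.

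In section I we recall the fundamental gerbe and attach to each section a universal cover $\operatorname{Spec}\tilde A$ of $X$. We also introduce a condition (B) on $K$, satisfied by infinite finitely generated fields and by local fields. In section II we show that $\tilde A=K+\tilde A^p$ when $X$ is affine. In section III we show that no element of $K\setminus K^p$ becomes a $p$-th power in $\tilde A_{\rm red}$. A dimension count then gives, in section IV, our first main result.

**Theorem 4.2.1.** *Assume that $K$ satisfies (B). Let $X$ be an affine $K$-scheme of finite type, geometrically connected and geometrically reduced. Then $X(K)\to\Pi_{X/K}(K)$ is an equivalence.*

In section V we let the section vary in a family and obtain the following.

**Theorem 5.2.1.** *Let $K$ and $X$ be as above. For every smooth $K$-scheme $Y$, the functor $X(Y)\to\Pi_{X/K}(Y)$ is an equivalence.*

Thus $X\mapsto\Pi_{X/K}$ is fully faithful on smooth affine varieties, with no dominance or openness condition on the morphisms. To our knowledge both theorems are new. They make no assertion about the étale section conjecture.

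Three ingredients have precedents. The description of infinitesimal torsors by modules with a trivialised Frobenius twist is standard (cf. [T-Z]). The principle that Brauer classes of the ground field survive in the neighbourhoods of a section is central in [Ko] and [P]. Torsors under group schemes of order $p$ were used to detect global points of affine varieties among adelic points in [H-V].

## I. Torsors, sections and the fundamental gerbe

**1.1.** Throughout, $K$ is a field of characteristic $p>0$ with $[K:K^p]=p^r$ and $1\le r<\infty$. We fix a separable closure $K^s$. A *variety* is a geometrically connected and geometrically reduced $K$-scheme of finite type. Torsors are left torsors for the flat topology.

For an $\mathbb F_p$-algebra $R$ we denote by $R^p$ the subring of $p$-th powers. For an $R$-module $M$ we write $M^{(p)}:=M\otimes_{R,F}R$, where $F$ is the Frobenius of $R$.

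**1.2. The fundamental gerbe.** A *finite stack* is an fppf stack over $K$ presented by a flat groupoid of finite $K$-schemes. An example is $BG$, for $G$ a finite $K$-group scheme. We use the following results (cf. [B-V], 5.5, 5.7 and 6.1). Let $X$ be a variety.

**a)** There is a profinite gerbe $\Pi=\Pi_{X/K}$ with a morphism $X\to\Pi$ such that $\operatorname{Hom}_K(\Pi,\mathcal S)\to\operatorname{Hom}_K(X,\mathcal S)$ is an equivalence for every finite stack $\mathcal S$.

**b)** The formation of $\Pi$ commutes with finite separable extensions of $K$.

A *section* is an object of $\Pi(K)$. If a section exists we say that $\Pi$ is *neutral*. A section identifies $\Pi$ with $B\pi$, where $\pi$ is its automorphism group scheme. This group scheme is the limit of its finite quotients $G_i$, and $X\to\Pi$ is then given by compatible $G_i$-torsors $T_i\to X$.

**1.3. The universal cover.** From now on $X=\operatorname{Spec}A$ is an **affine** variety. Let $Y$ be a $K$-scheme and let $s\in\Pi(Y)$. Put
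$$\tilde X_s:=X\times_\Pi Y.$$
This scheme is affine over $X\times Y$. A section of $\tilde X_s\to Y$ is a point $x\in X(Y)$ together with an isomorphism between $s$ and the image of $x$ in $\Pi(Y)$. Hence:

*The functor $X(Y)\to\Pi(Y)$ is an equivalence if and only if $\tilde X_s\to Y$ has exactly one section for every $s$.*

Let $T\to X$ be a torsor under a finite $K$-group scheme $G$. By 1.2 a), the object $s$ determines a $G$-torsor $T^s\to Y$. The pull-backs of $T$ and $T^s$ to $\tilde X_s$ are canonically isomorphic. Both $T^s$ and this isomorphism are compatible with extension of the structure group.

If $Y=\operatorname{Spec}R$ we write $\tilde X_s=\operatorname{Spec}\tilde A$. If moreover $\Pi=B\pi$ is neutral, then $\tilde X_s$ is the limit of the schemes $\operatorname{Isom}(T_i,T_i^s)$ over $X\times Y$, so that
$$\tilde A=\varinjlim_i\ \bigl(\mathcal O(T_i)\otimes_K\mathcal O(T_i^s)\bigr)^{G_i}.\tag{1}$$
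If $R=K$ we may take $\pi=\operatorname{Aut}(s)$. The torsors $T_i^s$ are then trivial, and $\tilde A=\varinjlim\mathcal O(T_i)$.

**1.4. The ground field.**

**1.4.1. Definition.** The field $K$ *satisfies (B)* if, for every finite separable extension $K'/K$ and every $c\in K'\setminus K'^p$, some non-split central simple $K'$-algebra is split by $K'(c^{1/p})$.

This condition passes to finite separable extensions.

**1.4.2. Proposition.** *The fields $\mathbb F_q((t))$ and the infinite finitely generated fields of characteristic $p$ satisfy (B).*

**Proof.** Both classes are stable under finite extensions, so we may take $K'=K$. Let $c\notin K^p$, so that $dc\ne0$. Consider the cyclic algebra $[a,c)$ with generators $u,w$ and relations
$$u^p-u=a,\qquad w^p=c,\qquad wu=(u+1)w.$$
It is split by $K(c^{1/p})$. We must choose $a$ so that it is not split over $K$.

If $K=\mathbb F_q((t))$, the algebra is split if and only if $\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}\operatorname{Res}(a\,dc/c)=0$ (cf. [Se], XIV, §5). The required $a$ therefore form a non-empty open subset of $K$.

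If $K$ is finitely generated, it is the function field of a smooth $\mathbb F_p$-scheme $V$ on which $c$ is a unit and $dc$ vanishes nowhere. Choose a closed point of $V$ and an integral curve $C\subset V$ through it, smooth at that point and with tangent direction not killed by $dc$. By the local case and density, there is $\bar a$ in the function field of $C$ such that $[\bar a,c|_C)$ is not split.

Lift $\bar a$ to an element $a$ of the local ring $\mathcal O$ of $V$ at the generic point of $C$. Then $[a,c)$ is an Azumaya algebra with non-zero class in $\operatorname{Br}(\mathcal O)$. Since $\mathcal O$ is regular, $\operatorname{Br}(\mathcal O)\to\operatorname{Br}(K)$ is injective (cf. [Mi], IV, 2.6). ∎

## II. Extraction of $p$-th roots on the universal cover

In this section $Y=\operatorname{Spec}R$ is affine and $s\in\Pi(Y)$. Condition (B) is not used.

**2.1. Lifting of torsors along Frobenius.** Let $G$ be a finite $K$-group scheme and let $T=\operatorname{Spec}B\to X$ be a $G$-torsor.

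**2.1.1. Lemma.** *Let $V$ be a finite-dimensional representation of $G$. There is an integer $m\ge1$ with the following property. Identify $V^{\oplus m}$ with $K^n$ and let $G$ act on $\mathrm{GL}_n$ by left multiplication through this representation. Then there is an equivariant morphism $g:T\to\mathrm{GL}_n$.*

**Proof.** Let $E=(B\otimes_KV)^G$ be the $A$-module of equivariant morphisms $T\to V$. By descent, $E\otimes_AB\simeq B\otimes_KV$. The $A$-module $B$ is finite projective of positive rank. Hence there is an $A$-module $Q$ with $B\otimes_AQ\simeq A^m$ for some $m\ge1$ (cf. [Ba], IX, 4.6). It follows that
$$E^{\oplus m}\simeq E\otimes_AB\otimes_AQ\simeq(B\otimes_AQ)\otimes_KV$$
is free. A basis of $E^{\oplus m}$ is also a $B$-basis of $B\otimes_KV^{\oplus m}$. Take its members as the columns of $g$. ∎

For integers $n,k\ge1$, let $H$ be the group of block matrices
$$\begin{pmatrix}g&e\\0&1_k\end{pmatrix},\qquad g\in\mathrm{GL}_n,\quad e\in M_{n\times k}.$$
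It is an extension of $\mathrm{GL}_n$ by a vector group, so $H$-torsors are Zariski locally trivial. Let $F:H\to H$ be the $K$-homomorphism raising all entries to the $p$-th power. It is finite and faithfully flat.

Let $\lambda:G\to H$ be a homomorphism, and let $G$ act on $H$ by left multiplication. Suppose that $a:T\to H$ and $a':T^s\to H$ are equivariant. The two torsors are identified above $\tilde X_s$, and $a'^{-1}a$ is $G$-invariant. It therefore defines an element of $H(\tilde A)$.

**2.1.2. Lemma.** *Let $a:T\to H$ be equivariant. Zariski locally on $Y$, there is an equivariant morphism $a':T^s\to H$ such that all entries of $a'^{-1}a$ belong to $\tilde A^p$.*

**Proof.** Consider the fibre products
$$G_1=\{(\gamma,h)\in G\times H:\lambda(\gamma)=F(h)\},\qquad T_1=\{(\tau,h)\in T\times H:a(\tau)=F(h)\}.$$
The group scheme $G_1$ is an extension of $G$ by $\ker F$, so it is finite. The scheme $T_1$ is a $G_1$-torsor above $X$ which induces $T$. Let $G_1$ act on $H$ through its second projection. The second projection $h:T_1\to H$ is then equivariant.

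The $G_1$-torsor $T_1^s$ induces $T^s$. The $H$-torsor which it induces is Zariski locally trivial. So, locally on $Y$, there is an equivariant morphism $h':T_1^s\to H$. The morphism $F\circ h'$ is invariant under $\ker F$ and descends to an equivariant morphism $a':T^s\to H$.

Above $\tilde X_s$, the identification of $T_1$ with $T_1^s$ induces that of $T$ with $T^s$. Thus $h'^{-1}h\in H(\tilde A)$ and $a'^{-1}a=F(h'^{-1}h)$. ∎

**2.2. Functions on the universal cover.** The main result of this section is the following.

**2.2.1. Proposition.** *Assume that $\Pi$ is neutral and let $f\in\tilde A$. Zariski locally on $Y$, the element $f$ is an $R$-linear combination of elements $v\in\tilde A$ satisfying*
$$Kv\subset R+\tilde A^p.\tag{2}$$
*In particular, if $R=K$ then $\tilde A=K+\tilde A^p$.*

**Proof.** By (1), the element $f$ comes from $(\mathcal O(T)\otimes_K\mathcal O(T^s))^G$ for some torsor $T$ under a finite group scheme $G$. Choose a non-zero finite-dimensional $G$-stable subspace $W\subset\mathcal O(T)$ with $f\in(W\otimes_K\mathcal O(T^s))^G$, and put $V=W^\vee$. Evaluation gives an equivariant morphism $e:T\to V$. The element $f$ gives an equivariant morphism $\ell:T^s\to V^\vee$, and $f=\ell\cdot e$.

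Replace $V$ by $V^{\oplus m}=K^n$ as in 2.1.1, extending $e$ and $\ell$ by zero. Let $g:T\to\mathrm{GL}_n$ be equivariant. Let $b_1,\dots,b_k$ be a basis of $K$ over $K^p$, and put
$$a=\begin{pmatrix}g&(b_1e,\dots,b_ke)\\0&1_k\end{pmatrix}.$$
This morphism is equivariant for the block diagonal homomorphism $G\to\mathrm{GL}_n\subset H$. After localising on $Y$, Lemma 2.1.2 provides
$$a'=\begin{pmatrix}g'&(e'_1,\dots,e'_k)\\0&1_k\end{pmatrix}.$$

Write $g'^{-1}e=(v_1,\dots,v_n)\in\tilde A^n$. The vectors $g'^{-1}e'_j$ and $\ell g'$ are invariant functions on $T^s$, so their entries lie in $R$. The columns of the upper right block of $a'^{-1}a$ are
$$b_j\,g'^{-1}e-g'^{-1}e'_j.$$
Hence $b_jv_i\in R+\tilde A^p$ for all $i$ and $j$. Since $R+\tilde A^p$ is a $K^p$-vector space, each $v_i$ satisfies (2). Finally, $f=(\ell g')\cdot(g'^{-1}e)$ is an $R$-linear combination of the $v_i$. ∎

## III. Inseparable constants and the Brauer group

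In this section $s\in\Pi(K)$ and $\pi=\operatorname{Aut}(s)$. The torsors $T_i$ need not be geometrically reduced, so $\tilde A_{\rm red}$ might contain an inseparable extension of $K$. We show that such an extension cannot split any non-zero Brauer class of $K$.

**3.1. A finite stack of modules.** Let $G$ be a finite $K$-group scheme. Let $D$ be a central simple $K$-algebra of degree $d$, with a given isomorphism $\iota:D^{(p)}\to M_d(K)$.

For a $K$-algebra $R$, let $\mathcal S(R)$ be the groupoid of triples $(T',P,\varphi)$ where:

**a)** $T'=\operatorname{Spec}C$ is a $G$-torsor above $\operatorname{Spec}R$;

**b)** $P$ is a left $D\otimes_KC$-module which is finite projective over $R$;

**c)** $\varphi:P^{(p)}\to(C^{(p)})^d$ is an isomorphism of modules over $D^{(p)}\otimes_KC^{(p)}\simeq M_d(C^{(p)})$.

The twists of $P$ and $C$ are taken over $R$, and the last identification is given by $\iota$. By descent, $\mathcal S$ is an fppf stack. It has a forgetful morphism to $BG$.

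**3.1.1. Lemma.** *The stack $\mathcal S$ is finite.*

**Proof.** Let $\Lambda=D\otimes_K\mathcal O(G)$ and let $V_0$ be the $K$-vector space $\mathcal O(G)^d$. Through $\iota$, the algebra $\Lambda^{(p)}$ acts on $V_0^{(p)}$. Let $Q(R)$ be the set of $\Lambda\otimes_KR$-module structures on the $R$-module $V_0\otimes_KR$ whose Frobenius twist is this action.

Choose bases of $\Lambda$ and $V_0$. A point of $Q$ is given by finitely many matrices subject to polynomial equations, and the $p$-th power of each entry is a prescribed element of $K$. Hence $Q$ is a finite $K$-scheme.

The trivial torsor and $\varphi=\mathrm{id}$ define a morphism $Q\to\mathcal S$. Its fibre above an object $(T',P,\varphi)$ parametrises a trivialisation of $T'$ together with a linear isomorphism from $P$ to $V_0$ whose Frobenius twist is $\varphi$. This fibre is a torsor above $T'$ under the Frobenius kernel of $\mathrm{GL}(V_0)$. So $Q\to\mathcal S$ is finite and faithfully flat, and $\mathcal S$ is presented by the finite flat groupoid $Q\times_{\mathcal S}Q\rightrightarrows Q$. ∎

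**3.2. The constants of the universal cover.**

**3.2.1. Proposition.** *Let $c\in K\setminus K^p$ be a $p$-th power in $\tilde A_{\rm red}$. Then every central simple $K$-algebra split by $L=K(c^{1/p})$ is split. In particular, if $K$ satisfies (B), then*
$$K\cap(\tilde A_{\rm red})^p=K^p.$$

**Proof.** There is a finite quotient $G$ of $\pi$, with associated torsor $T=\operatorname{Spec}B$, such that $L$ embeds over $K$ in $B_{\rm red}$. Let $D$ be a central simple algebra of degree $d$, and let $u_0:D\to M_d(L)$ be a $K$-algebra homomorphism. Raising the entries of $u_0$ to the $p$-th power gives an isomorphism
$$\iota:D^{(p)}\to M_d(K).$$
Let $\mathcal S$ be the stack of 3.1 for these data. We first lift $T:X\to BG$ to $\mathcal S$.

The scheme of algebra homomorphisms from $D$ to $M_d$ is a torsor under $\mathrm{PGL}_d$, so it is smooth. The nilradical of $B$ is nilpotent. Therefore $u_0:D\to M_d(B_{\rm red})$ lifts to a $K$-algebra homomorphism $u:D\to M_d(B)$. This makes $P=B^d$ a $D\otimes_KB$-module, finite projective over $A$. On $P^{(p)}=(B^{(p)})^d$, where $B^{(p)}=B\otimes_{A,F}A$, the algebra $D^{(p)}$ acts through the twist
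$$u':D^{(p)}\to M_d(B^{(p)})$$
of $u$.

We claim that $u'\equiv\iota$ modulo the nilradical of $B^{(p)}$. Let $z\in L$ and let $\tilde z\in B$ be a lift of $z$. Since $z^p\in K$, we have modulo nilpotent elements
$$(\tilde z\otimes1)^p\equiv z^p\otimes1=(1\otimes z^p)^p.$$
Thus $\tilde z\otimes1-1\otimes z^p$ is nilpotent. Applying this to the entries of $u$ proves the claim.

Let $\varepsilon_{jk}$ be matrix units of the split algebra $D^{(p)}$, and put
$$\varphi=\sum_{j=1}^d\iota(\varepsilon_{j1})\,u'(\varepsilon_{1j})\in M_d(B^{(p)}).$$
By the claim, $\varphi$ is congruent to $1$ modulo the nilradical, so it is invertible. Moreover
$$\varphi\,u'(\varepsilon_{kl})=\iota(\varepsilon_{k1})\,u'(\varepsilon_{1l})=\iota(\varepsilon_{kl})\,\varphi.$$
Hence $(T,P,\varphi)$ is an object of $\mathcal S(A)$.

By 3.1.1 and 1.2 a), the morphism $X\to\mathcal S$ factors through $\Pi$. Evaluating at $s$ gives an object $(T^s,P_0,\varphi_0)$ of $\mathcal S(K)$. The torsor $T^s$ is trivial, so there is a $K$-algebra homomorphism $\mathcal O(T^s)\to K$. Consider the $D$-module
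$$P_0\otimes_{\mathcal O(T^s)}K.$$
The isomorphism $\varphi_0$ identifies its Frobenius twist with $K^d$, so it has dimension $d$ over $K$. A central simple algebra of degree $d$ with a module of dimension $d$ is split. ∎

## IV. The section conjecture for affine varieties

**4.1.** We begin with a criterion for a $K$-algebra to have a unique rational point.

**4.1.1. Lemma.** *Let $S$ be a reduced $K$-algebra such that the map of additive groups $K/K^p\to S/S^p$ is bijective. Then there is exactly one $K$-algebra homomorphism $S\to K$.*

**Proof.** We identify the spectra of $S$ and $S^p$ as topological spaces. The $S^p$-module $M=S/S^p$ has dimension $p^r-1>0$ over $K^p$. It therefore has finite length. Its support is a non-empty finite set of closed points $\mathfrak m$, and
$$M=\bigoplus_{\mathfrak m}M_{\mathfrak m},\qquad M_{\mathfrak m}=S_{\mathfrak m}/(S_{\mathfrak m})^p.$$

For $\mathfrak m$ in the support, the map $K\to M_{\mathfrak m}$ is surjective. Its kernel $K\cap(S_{\mathfrak m})^p$ is a proper subfield of $K$ containing $K^p$. Thus
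$$\dim_{K^p}M_{\mathfrak m}\ \ge\ p^r-p^{r-1}\ \ge\ p^r/2.$$
Since $\dim_{K^p}M=p^r-1$, the support consists of a single point $\mathfrak m$.

Let $\kappa$ be the residue field of $S$ at $\mathfrak m$. All composition factors of $M$ are isomorphic to $\kappa^p$. Hence $[\kappa:K]=[\kappa^p:K^p]$ divides $p^r-1$, and $\kappa/K$ is separable.

Let $K'/K$ be a finite Galois extension containing $\kappa$, and put $S'=S\otimes_KK'$. This algebra is reduced. As $K'=K\otimes_{K^p}K'^p$, we have
$$S'/S'^p=M\otimes_{K^p}K'^p\simeq K'/K'^p.$$
So $S'$ satisfies the hypothesis of the lemma over $K'$, and $S'/S'^p$ is supported at one point. But its support is $\operatorname{Spec}(\kappa\otimes_KK')$, which has $[\kappa:K]$ points. Therefore $\kappa=K$.

Conversely, let $S\to K$ be a $K$-algebra homomorphism with kernel $\mathfrak n$. It induces a surjection $M_{\mathfrak n}\to K/K^p\ne0$, so $\mathfrak n=\mathfrak m$. ∎

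**4.2. Sections and rational points.**

**4.2.1. Theorem.** *Assume that $K$ satisfies (B) and let $X$ be an affine variety over $K$. Then $X(K)\to\Pi_{X/K}(K)$ is an equivalence.*

**Proof.** Let $s$ be a section and put $S=\tilde A_{\rm red}$. The map $K/K^p\to S/S^p$ is surjective by 2.2.1 and injective by 3.2.1. By 4.1.1, the scheme $\tilde X_s$ has exactly one $K$-point. We conclude by 1.3. ∎

In particular, points at infinity contribute no sections. This has the following birational consequence.

**4.2.2. Corollary.** *Assume that $K$ satisfies (B), and let $Z$ be a geometrically integral variety of positive dimension. Then $\varprojlim_U\Pi_{U/K}$, where $U$ runs over the non-empty affine open subsets of $Z$, has no $K$-point.*

**Proof.** By 4.2.1, such a point would give a rational point of $Z$ contained in every $U$. ∎

**4.2.3. Remark.** The point $x$ attached to a section $s$ can be written down. For $f\in A$, evaluating the $\alpha_p$-torsor $z^p=f$ at $s$ gives a class $s(f)\in K/K^p$. By 4.2.1 this is the class of $f(x)$. Choose $t\in K\setminus K^p$ and a derivation $\partial$ of $K$ with $\partial t=1$. Then
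$$f(x)=\partial\bigl(s(tf)\bigr)-t\,\partial\bigl(s(f)\bigr).$$

**4.2.4. Example.** Condition (B) cannot simply be omitted. Let $K$ be the separable closure of $\mathbb F_p(t)$, let $X=\operatorname{Spec}K[x]$, and neutralise $\Pi$ at the origin. The equations
$$z_1^p=x,\qquad z_2^p=x^{p+1}$$
define a homomorphism $\pi\to\alpha_p^2$. It is surjective, because no non-trivial combination $a^px+b^px^{p+1}$ is a $p$-th power.

Since $K$ is countable, $\pi$ is the limit of a tower of finite quotients $\alpha_p^2=G_0\leftarrow G_1\leftarrow\cdots$. The fibres of $BG_{i+1}\to BG_i$ are finite gerbes. They are smooth and non-empty, so they have points over the separably closed field $K$. Hence the class $(0,t)\in(K/K^p)^2=H^1(K,\alpha_p^2)$ lifts to a section. This section does not come from a rational point, since $x\in K^p$ implies $x^{p+1}\in K^p$.

## V. Morphisms from smooth varieties

In this section $K$ satisfies (B). We fix $t$ and $\partial$ as in 4.2.3, and denote again by $\partial$ the unique extension of this derivation to $K^s$.

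**5.1. Derivatives of points.** Let $Y=\operatorname{Spec}R$ be a smooth $K$-scheme with an étale morphism $(y_1,\dots,y_m):Y\to\mathbb A^m_K$. For $\eta\in Y(K^s)$ put $\eta'_j:=\partial(y_j(\eta))$.

**5.1.1. Lemma.**

**a)** *For $u\in R$ there are $u_0,\dots,u_m\in R$ such that $\partial(u(\eta))=u_0(\eta)+\sum_{j=1}^mu_j(\eta)\eta'_j$ for all $\eta\in Y(K^s)$.*

**b)** *The points $(\eta,\eta'_1,\dots,\eta'_m)$ are Zariski dense in $Y\times\mathbb A^m$.*

**Proof.** Let $\partial_0$ be the derivation of $R$ which extends $\partial$ on $K$ and kills the $y_j$. For a), take $u_0=\partial_0u$ and $u_j=\partial u/\partial y_j$. For fixed $\eta$, both sides are then derivations $R\to K^s$. They agree on $K[y_1,\dots,y_m]$, over which $R$ is étale, so they are equal.

For b), suppose first that $Y=\mathbb A^m$. The set in question contains all points with coordinates $(\alpha_j^p+t\beta_j^p,\ \beta_j^p)_j$, where $\alpha_j,\beta_j\in K^s$. These are dense in $\mathbb A^{2m}$. In general, the set in question is the inverse image of the corresponding set for $\mathbb A^m$ under $Y\times\mathbb A^m\to\mathbb A^{2m}$. This morphism is étale, hence open, so the inverse image is dense. ∎

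**5.2. The Hom-form.**

**5.2.1. Theorem.** *Let $X$ be an affine variety over $K$. For every smooth $K$-scheme $Y$, the functor $X(Y)\to\Pi_{X/K}(Y)$ is an equivalence.*

**Proof.** Let $s\in\Pi(Y)$. We must show that $\tilde X_s\to Y$ has exactly one section, and we may assume that $Y=\operatorname{Spec}R$.

A point $\eta\in Y(K^s)$ is defined over a finite separable extension $K'$ of $K$. By 1.2 b), and 4.2.1 over $K'$, the fibre of $\tilde X_s$ at $\eta$ has a unique $K'$-point. By uniqueness, this point is unchanged when $K'$ is enlarged. For $f\in\tilde A$, let $\hat f(\eta)\in K^s$ be the value of $f$ at this point. Then $f\mapsto\hat f$ is an $R$-algebra homomorphism from $\tilde A$ to the ring of all functions $Y(K^s)\to K^s$.

Since $Y$ is smooth, $R$ embeds in this ring of functions. Any $R$-algebra homomorphism $\tilde A\to R$ must send $f$ to $\hat f$. This proves uniqueness for every smooth $Y$, and existence is therefore étale local on $Y$. After a finite separable extension of $K$ we may assume that $X(K)\ne\emptyset$, so that $\Pi$ is neutral. It remains to show that each $\hat f$ is a regular function, which can be checked Zariski locally.

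Fix $f$. Shrink $Y$ around a given point so that it has étale coordinates and the conclusion of 2.2.1 holds for both $f$ and $f^2$. If $v\in\tilde A$ satisfies (2), there are $u,w\in R$ such that $v-u$ and $tv-w$ lie in $\tilde A^p$. Evaluate at the point above $\eta$ and apply $\partial$, which kills $p$-th powers. We obtain
$$\partial(\hat v(\eta))=\partial(u(\eta)),\qquad \hat v(\eta)+t\,\partial(\hat v(\eta))=\partial(w(\eta)),$$
and so
$$\hat v(\eta)=\partial(w(\eta))-t\,\partial(u(\eta)).$$

Both $f$ and $f^2$ are $R$-linear combinations of such elements $v$. By 5.1.1 a), there are $a_j,b_j\in R$ such that
$$\hat f(\eta)=a_0(\eta)+\sum_{j=1}^ma_j(\eta)\eta'_j,\qquad \hat f(\eta)^2=b_0(\eta)+\sum_{j=1}^mb_j(\eta)\eta'_j.$$
By 5.1.1 b), the identity
$$\Bigl(a_0+\sum_{j=1}^ma_jz_j\Bigr)^2=b_0+\sum_{j=1}^mb_jz_j$$
holds in the reduced ring $R[z_1,\dots,z_m]$. Comparing the coefficients of $z_j^2$ gives $a_j^2=0$, hence $a_j=0$, for $j\ge1$. Thus $\hat f=a_0$ is regular. ∎

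**5.2.2. Corollary.** *Let $K$ be an infinite finitely generated field or a local field of characteristic $p>0$. Let $X$ be an affine variety and $Y$ a smooth variety over $K$. Then*
$$\operatorname{Hom}_K(Y,X)\longrightarrow\operatorname{Hom}_K(\Pi_{Y/K},\Pi_{X/K})$$
*is an equivalence. In particular, every smooth variety over $K$ has a basis of open subsets which satisfy both the section conjecture and the Hom-form for the fundamental gerbe.*

**Proof.** The gerbe $\Pi_{X/K}$ is a limit of finite gerbes. By 1.2 a) applied to $Y$, the right-hand side is therefore $\Pi_{X/K}(Y)$. Now apply 1.4.2 and 5.2.1. ∎

## References

[A] P. Achinger, *Wild ramification and $K(\pi,1)$ spaces*, Invent. Math. 210, 453–499, (2017).

[Ba] H. Bass, Algebraic $K$-theory, Benjamin, New York, (1968).

[B-V] N. Borne and A. Vistoli, *The Nori fundamental gerbe of a fibered category*, J. Algebraic Geom. 24, 311–353, (2015).

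[G] A. Grothendieck, *Brief an G. Faltings*, Geometric Galois Actions 1, London Math. Soc. Lecture Note Ser. 242, 49–58, (1997).

[H-V] D. Harari and J. F. Voloch, *Descent obstructions and Brauer–Manin obstruction in positive characteristic*, J. Inst. Math. Jussieu 12, 545–551, (2013).

[Ko] J. Koenigsmann, *On the 'section conjecture' in anabelian geometry*, J. reine angew. Math. 588, 221–235, (2005).

[Mi] J. S. Milne, Étale cohomology, Princeton University Press, (1980).

[Mo] S. Mochizuki, *The local pro-$p$ anabelian geometry of curves*, Invent. Math. 138, 319–423, (1999).

[N] M. V. Nori, *The fundamental group-scheme*, Proc. Indian Acad. Sci. Math. Sci. 91, 73–122, (1982).

[O] OpenAI, *The $p$-adic section conjecture*, preprint, github.com/openai/math, (2026).

[P] F. Pop, *On the birational $p$-adic section conjecture*, Compositio Math. 146, 621–637, (2010).

[Sc-St] A. Schmidt and J. Stix, *Anabelian geometry with étale homotopy types*, Ann. of Math. 184, 817–868, (2016).

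[Se] J.-P. Serre, Local fields, Graduate Texts in Mathematics 67, Springer-Verlag, (1979).

[St] J. Stix, *Affine anabelian curves in positive characteristic*, Compositio Math. 134, 75–85, (2002).

[T] A. Tamagawa, *The Grothendieck conjecture for affine curves*, Compositio Math. 109, 135–194, (1997).

[T-Z] F. Tonini and L. Zhang, *Algebraic and Nori fundamental gerbes*, J. Inst. Math. Jussieu 18, 855–897, (2019).
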